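\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb Z_{\geqslant 0}}
\def\fm{\mathfrak m}
\def\0{\mathbf 0}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\bp{\mathbf p}
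\def\bv{\mathbf v}
\def\bx{\mathbf x}
\def\bz{\mathbf z}

\begin{document}

\title{The inverse degree of monomial Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degree of the inverse of a monomial Cremona transformation of $\PP^n$ of degree $d\gs 3$ by $\bigl(d(d-1)^{n-1}-2\bigr)/(d-2)$, using the unbounded facets of the Newton polyhedron of its base ideal. We also disprove, in every dimension $n\gs 4$, Johnson's conjecture that the largest inverse degree is $\bigl((d-1)^n-1\bigr)/(d-2)$. The counterexamples show that the two leading terms in $d$ of our bound are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{monomial Cremona transformation} of degree $d$ is a birational map $\varphi\colon\PP^n\dashrightarrow\PP^n$ given by monomials of degree $d$ without common factor. Its inverse is again monomial \cite{GP,SV}, and we call the degree $d'$ of $\varphi^{-1}$ the \emph{inverse degree} of $\varphi$. A basic problem about these maps is to find the largest inverse degree $M(n,d)$ that occurs for given $n$ and $d$.

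Every Cremona transformation satisfies the classical inequality $d'\ls d^{n-1}$. In 2011, Johnson constructed monomial transformations with inverse degree
\[
J(n,d)=(d-1)^{n-1}+(d-1)^{n-2}+\cdots+(d-1)+1
\]
and suggested, after extensive computations, that this is the maximum \cite{Johnson}. We refer to the equality $M(n,d)=J(n,d)$ as \emph{Johnson's conjecture}. It is classical for $n=2$, it follows from work of Costa and Simis for $d=2$ \cite{CS}, and it was proved by Fassarella and Medeiros for $n=3$ \cite{FM}. In arbitrary dimension, the best upper bound we are aware of is due to Debarre and Lass \cite{DL}. It improves $d^{n-1}$ by a factor that tends to $1$ as $n$ or $d$ grows.

The base ideal of $\varphi$ is monomial, so the problem can be studied on its Newton polyhedron. Aluffi used this polyhedron to express the multidegrees of monomial maps as volumes \cite{Aluffi}. Recently, Das, Monta\~no, and Sivakumar computed the multiplicity sequence of a monomial ideal one facet at a time, with the contribution of each facet determined by its vertices and its unbounded directions \cite{DMS}. This decomposition writes $dd'-1$ as a sum over $n+1$ unbounded facets, which agrees term by term with Johnson's formula for $d'$. We show that when $d'$ is large there are two coordinate directions such that each of these facets is unbounded in one of them. The contributions then assemble into the volume of a single polytope, which we estimate by counting in a spanning forest. The outcome is our first main result,
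\[
M(n,d)\ls (d-1)^{n-1}+2\bigl((d-1)^{n-2}+\cdots+(d-1)+1\bigr);
\]
see Theorem~\ref{thm:main}. Thus Johnson's prediction is correct up to a factor smaller than $d/(d-1)$, in all dimensions.

The prediction is not exact, however. Our second main result shows that Johnson's conjecture fails in $\PP^4$, for instance in degree $65$; see Theorem~\ref{thm:four}.

Our last main result gives counterexamples in every dimension $n\gs4$. It also shows that the coefficient $2$ of $(d-1)^{n-2}$ in the bound above cannot be lowered; see Theorem~\ref{thm:higher}. Together with \cite{FM}, this proves that the conjecture holds in $\PP^n$ for all degrees if and only if $n\ls 3$.

\section{Algebraic preliminaries}\label{s:alg}

We work over an arbitrary field $\Bbbk$. Throughout the paper $n\gs 3$ and $d\gs 3$ are integers, and
\[
q=d-1.
\]
For a real vector $\bz$ we write $\deg(\bz)=\sum_i z_i$ and $\|\bz\|=\sum_i|z_i|$. The standard basis vectors are denoted by $\be_i$ and called \emph{unit vectors}.

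\subsection{Monomial Cremona transformations}\label{b:cremona}

Let $\ba_0,\ldots,\ba_n\in\NN^{n+1}$ be vectors of degree $d$ such that the monomials $\bx^{\ba_j}\in\Bbbk[x_0,\ldots,x_n]$ have no common factor. Let $A$ be the matrix with rows $\ba_0,\ldots,\ba_n$, and set
\[
\varphi=(\bx^{\ba_0}:\cdots:\bx^{\ba_n}),\qquad \Lambda=\{\bz\in\ZZ^{n+1}\mid \deg(\bz)=0\}.
\]
The map $\varphi$ is birational if and only if $\ba_1-\ba_0,\ldots,\ba_n-\ba_0$ is a basis of $\Lambda$, or equivalently $|\det A|=d$; see \cite{GP} or \cite[\S2]{Johnson}.

\begin{notation}\label{not:p}
Assume that $\varphi$ is birational. We denote by $\bp_i=(p_{i0},\ldots,p_{in})$ the rows of $A^{-1}$ and by $\mu_j$ the least entry of its $j$-th column, so that
\[
\be_i=\sum_{j=0}^n p_{ij}\ba_j\qquad\text{and}\qquad \mu_j=\min_{0\ls i\ls n}p_{ij}.
\]
\end{notation}

Taking degrees gives $\deg(\bp_i)=1/d$, and the criterion above gives $\bp_i-\bp_k\in\Lambda$ for all $i,k$. The vectors $(p_{ij}-\mu_j)_j\in\NN^{n+1}$ are the exponents of the components of $\varphi^{-1}$. Hence, as in \cite[Theorem~2]{Johnson}, for every $i$ we have
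\begin{equation}\label{eq:inverse}
d'=\sum_{j=0}^n(p_{ij}-\mu_j)=\frac1d-\sum_{j=0}^n\mu_j .
\end{equation}

\subsection{The multiplicity sequence}\label{b:mult}

Let $R=\Bbbk[x_0,\ldots,x_n]_{(x_0,\ldots,x_n)}$, let $\fm$ be its maximal ideal, and let $I\subsetneq R$ be a nonzero monomial ideal. The terms $c_0(I),\ldots,c_n(I)$ of the \emph{multiplicity sequence} of Achilles and Manaresi \cite{AM} are given by
\[
\lambda_R\left(\frac{I^u}{\fm^{v+1}I^u+I^{u+1}}\right)=\sum_{i=0}^n\frac{c_i(I)}{(n-i)!\,i!}\,u^{n-i}v^i+(\text{lower terms})\qquad\text{for }u,v\gg0.
\]

Let $\Gamma\subseteq\RR^{n+1}$ be the Newton polyhedron of $I$. Following \cite{DMS}, we say that $\be_i$ is an \emph{unbounded direction} of a facet $F$ of $\Gamma$ if $F+\be_i\subseteq F$. Let $\Delta_F$ be the convex hull of the unbounded directions of $F$, let $\Delta_F^{\ls}=\conv(\0,\Delta_F)$, and let $\pyr(F)$ be the convex hull of $\0$ and the vertices of $F$. Mixed volumes are normalized by $\MV(P[n+1])=\Vol_{n+1}(P)$. We recall the following case of the main theorem of \cite{DMS}.

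\begin{theorem}[{Das--Monta\~no--Sivakumar, \cite[\S4]{DMS}}]\label{thm:DMS}
We have
\[
c_1(I)=\sum_F (n+1)!\,\Bigl(\MV\bigl(\pyr(F)[n],\Delta_F^{\ls}[1]\bigr)-\MV\bigl(\pyr(F)[n],\Delta_F[1]\bigr)\Bigr),
\]
where $F$ runs over the unbounded facets of $\Gamma$ that lie in no coordinate hyperplane.
\end{theorem}

\section{Convex-geometric preliminaries}\label{s:convex}

In this section we bound the volume of a polytope spanned by $m+1$ vectors of degree $d$ in $\NN^m$.

\begin{definition}\label{def:V}
Let $B=(\bb_0,\ldots,\bb_m)$ be a list of vectors of degree $d$ in $\NN^m$. We set
\[
V(B)=\frac1{2d}\sum_{j=0}^m\bigl|\det(\bb_0,\ldots,\widehat{\bb_j},\ldots,\bb_m)\bigr|.
\]
\end{definition}

\begin{remark}\label{rem:V}
The number $V(B)$ is the normalized $(m-1)$-dimensional volume of $\conv(B)$. Indeed, each summand is $d$ times the normalized volume of a simplex, and these simplices cover almost every point of $\conv(B)$ exactly twice.
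\end{remark}

Our estimate depends on how the supports of the vectors connect the coordinates.

\begin{definition}\label{def:forest}
Let $B=(\bb_j)_j$ be a finite list of vectors in $\NN^m$. A \emph{forest of size $f$} for $B$ consists of a set $T$ of $f$ indices and, for each $j\in T$, a two-element subset $E_j$ of the support of $\bb_j$. We require the $E_j$ to be distinct and to be the edges of a graph without cycles on the set of coordinates. The \emph{edge vector} of $E_j=\{u,v\}$ is $\be_u+\be_v$.
\end{definition}

\begin{remark}\label{rem:forest}
Suppose that $B$ has a forest of size $f\gs1$. After deleting one vector from $B$, there is still a forest of size $f-1$. The same is true after replacing two coordinates by their sum. In that case we remove an edge of the path joining the two coordinates, or any edge if there is no such path; identifying the two vertices then creates no cycle.
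\end{remark}

\begin{lemma}\label{l:graph}
Fix a graph without cycles on $\{1,\ldots,m\}$. Let each of $\omega_0,\ldots,\omega_m\in\ZZ^m$ be a unit vector or an edge vector of this graph.
\begin{enumerate}
\item[(1)] Any $m$ of these vectors have determinant $0$ or $\pm1$.
\item[(2)] There are at most two indices $j$ such that $\omega_j$ is a unit vector and the other $m$ vectors are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph is bipartite. After changing the sign of the coordinates in one of its two parts, edge vectors have the form $\be_u-\be_v$ and unit vectors have the form $\pm\be_u$. Add a vertex $\infty$ and regard $\pm\be_u$ as an edge joining $u$ to $\infty$. Then $\omega_0,\ldots,\omega_m$ are the columns of the incidence matrix of a directed multigraph $G$, with the row of $\infty$ deleted. Such a matrix is totally unimodular \cite[\S19.3]{Schrijver}, which proves (1).

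Moreover, $m$ columns are linearly independent exactly when they form a spanning tree of $G$. Since $G$ has $m+1$ vertices and $m+1$ edges, if it has a spanning tree then it has a unique cycle. The edges whose removal leaves a spanning tree are the edges of this cycle, and at most two of them contain $\infty$. This proves (2).
\end{proof}

\begin{notation}\label{not:Phi}
For $k\gs1$ we set
\[
\Phi_k=1+d\,\frac{q^{k-1}-1}{d-2}=\frac{dq^{k-1}-2}{d-2}=q^{k-1}+2(q^{k-2}+\cdots+q+1).
\]
Thus $\Phi_1=1$ and $\Phi_{k+1}=q\Phi_k+2$. Since $q\gs2$, we have $\Phi_k\gs 3\cdot2^{k-1}-2\gs k^2$.
\end{notation}

\begin{proposition}\label{p:volume}
Let $B=(\bb_0,\ldots,\bb_m)$ be a list of vectors of degree $d$ in $\NN^m$ with a forest of size $f$. Then
\[
V(B)\ls d^{\,m-1-f}\,\Phi_{f+1}.
\]
\end{proposition}

\begin{proof}
Let $T$ be the index set of the forest. For $j\in T$, write $\bb_j$ as the sum of its edge vector and $s_j=d-2$ unit vectors. For $j\notin T$, write $\bb_j$ as the sum of $s_j=d$ unit vectors. A \emph{selection} is a choice of one summand of each $\bb_j$, where repeated summands count as different choices. There are $d^{m+1-f}q^f$ selections.

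Let $N_j$ be the number of ways to choose one summand of each $\bb_i$ with $i\ne j$ so that the chosen vectors are linearly independent. By multilinearity and Lemma~\ref{l:graph}(1),
\[
2d\,V(B)\ls N_0+\cdots+N_m.
\]
Call $j$ a \emph{pivot} of a selection $\omega$ if it satisfies the condition in Lemma~\ref{l:graph}(2). The index $j$ is a pivot of exactly $s_jN_j$ selections, and therefore
\[
N_0+\cdots+N_m=\sum_{\omega}\ \sum_{j\text{ pivot of }\omega}\frac1{s_j}.
\]
By Lemma~\ref{l:graph}(2), each inner sum is at most $2/(d-2)$. There are $d^{m+1-f}$ selections that choose the edge vector for every $j\in T$. Their pivots lie outside $T$, so for them the inner sum is at most $2/d$. We conclude that
\[
2d\,V(B)\ls d^{m+1-f}\left(\frac2d+\frac{2(q^f-1)}{d-2}\right)=2d^{\,m-f}\,\Phi_{f+1}.\qedhere
\]
\end{proof}

\section{Bound for the inverse degree}\label{s:bound}

Let $\varphi$ be a monomial Cremona transformation of $\PP^n$ of degree $d$, with the notation of \S\ref{b:cremona}. Its base ideal $I=(\bx^{\ba_0},\ldots,\bx^{\ba_n})\subset R$ has Newton polyhedron
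\[
\Gamma=S+\RR_{\gs0}^{n+1},\qquad\text{where}\quad S=\conv(\ba_0,\ldots,\ba_n).
\]
The simplex $S$ is a facet of $\Gamma$. For each $j$, let $S_j$ be the facet of $S$ opposite to $\ba_j$, and let $F_j$ be the other facet of $\Gamma$ containing $S_j$. We begin by computing the unbounded directions of these facets and their contributions to $c_1(I)$.

\begin{proposition}\label{p:facets}
With the notation above, the following hold.
\begin{enumerate}
\item[(1)] The vector $\be_i$ is an unbounded direction of $F_j$ if and only if $p_{ij}=\mu_j$.
\item[(2)] In Theorem~\ref{thm:DMS} the facet $F_j$ contributes $-d\mu_j$, and all other facets contribute zero. In particular, $c_1(I)=dd'-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The linear form $\ell_j(\bz)=\sum_ip_{ij}z_i$ equals $1$ at $\ba_j$ and vanishes on $S_j$. The form $\ell_j-\mu_j\deg$ has the nonnegative coefficients $p_{ij}-\mu_j$. Its minimum on $\Gamma$ is therefore $-d\mu_j$, and it is attained exactly on
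\[
S_j+\sum_{i\,:\,p_{ij}=\mu_j}\RR_{\gs0}\,\be_i .
\]
This proper face is unbounded and contains $S_j$, so it is $F_j$.

(2): An unbounded facet $F$ does not contain $S$, so it has at most $n$ vertices. If it has fewer, then $\dim\pyr(F)<n$ and both mixed volumes vanish. Otherwise $F=F_j$ for some $j$.

By the proof of (1), $F_j$ lies in a coordinate hyperplane if $\mu_j=0$; in all other cases $\mu_j<0$ and it lies in none. Assume that $\mu_j<0$. Since $\pyr(F_j)$ spans the hyperplane $\ker\ell_j$, the number $\MV(\pyr(F_j)[n],Q[1])$ is proportional to the length of the interval $\ell_j(Q)$. By (1) we have $\ell_j(\Delta_{F_j})=\{\mu_j\}$ and $\ell_j(\Delta_{F_j}^{\ls})=[\mu_j,0]$. For $Q=\conv(\0,\ba_j)$ the length is $1$ and the mixed volume is $|\det A|/(n+1)!$. Hence $F_j$ contributes $-d\mu_j$. The last statement follows from \eqref{eq:inverse}.
\end{proof}

Thus the sum over the facets agrees term by term with Johnson's formula \eqref{eq:inverse}, and each term is read off from an unbounded direction.

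\begin{example}\label{e:Johnson}
Johnson's transformation with inverse degree $J(n,d)$ is
\[
(x_0^d:x_0^{d-1}x_1:x_1^{d-1}x_2:\cdots:x_{n-1}^{d-1}x_n);
\]
see \cite[Example~2]{Johnson}. For $n=d=3$ we have
\[
A^{-1}=\begin{pmatrix}1/3&0&0&0\\-2/3&1&0&0\\4/3&-2&1&0\\-8/3&4&-2&1\end{pmatrix}.
\]
The facets $F_0$ and $F_2$ have unbounded direction $\be_3$, the facet $F_1$ has $\be_2$, and $F_3$ has $\be_0,\be_1,\be_2$. The contributions of $F_0,\ldots,F_3$ are $8,6,6,0$, so $c_1(I)=20$ and $d'=7$. Note that every $F_j$ is unbounded in one of the two directions $\be_2,\be_3$.
\end{example}

The next lemma measures how far two given directions are from having this last property. For $i\neq k$ we set
\[
D_{ik}=\tfrac12\|\bp_k-\bp_i\|=\sum_{j=0}^n\max\{0,\,p_{ij}-p_{kj}\}\in\ZZ_{>0}.
\]

\begin{lemma}\label{l:two}
Fix $i\ne k$ and let $\eta_j=\min\{p_{ij},p_{kj}\}-\mu_j$. Then $\eta_j\in\NN$, and $\eta_j=0$ if and only if $\be_i$ or $\be_k$ is an unbounded direction of $F_j$. Moreover,
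\[
D_{ik}+\sum_{j=0}^n\eta_j=d'\ls\sum_{l\ne i}D_{il}.
\]
\end{lemma}

\begin{proof}
The entries of a column of $A^{-1}$ differ by integers, so the first statement follows from Proposition~\ref{p:facets}(1). For each $j$ we have
\[
\max\{0,p_{ij}-p_{kj}\}+\eta_j=p_{ij}-\mu_j\ls\sum_{l\ne i}\max\{0,p_{ij}-p_{lj}\}.
\]
We add over $j$ and use \eqref{eq:inverse}.
\end{proof}

To apply Proposition~\ref{p:volume} we need a large forest. It is obtained by reducing modulo a prime factor of $d$. Divisibility by $d$ was used in a similar spirit by Debarre and Lass to bound the dimension of the base locus from below \cite{DL}.

\begin{lemma}\label{l:tree}
The list $(\ba_0,\ldots,\ba_n)$ has a forest of size $n$.
\end{lemma}

\begin{proof}
Let $\mathbb F$ be a field whose characteristic is a prime factor of $d$. The vectors $\ba_j-\ba_0$ with $j\gs1$ form a basis of the direct summand $\Lambda$ of $\ZZ^{n+1}$, so they remain independent over $\mathbb F$. Hence there is a set $T$ of $n$ indices with $\bigwedge_{j\in T}\ba_j\ne0$ over $\mathbb F$.

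Choose $u(j)$ in the support of $\ba_j$. Since $\deg(\ba_j)=0$ in $\mathbb F$, we have
\[
\ba_j=\sum_{v\ne u(j)}a_{jv}\,(\be_v-\be_{u(j)})\qquad\text{in }\mathbb F^{n+1}.
\]
Expanding the exterior product, we find elements $v(j)\neq u(j)$ of the support of $\ba_j$ such that the vectors $\be_{v(j)}-\be_{u(j)}$ with $j\in T$ are independent. The edges $\{u(j),v(j)\}$ are then distinct and form no cycle.
\end{proof}

\begin{lemma}\label{l:projections}
Let $i,k,l$ be distinct, and set $\bv=\bp_k-\bp_i$ and $\bz=\bp_l-\bp_i$.
\begin{enumerate}
\item[(1)] $D_{ik}\ls\Phi_n$.
\item[(2)] $\frac12\|v_j\bz-z_j\bv\|\ls d\,\Phi_{n-2}$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $\pi\colon\ZZ^{n+1}\to\ZZ^n$ replace the coordinates $i,k$ by their sum, and let $B=(\pi\ba_0,\ldots,\pi\ba_n)$. The map $\pi$ is surjective, and its kernel is generated by $\be_k-\be_i=\sum_hv_h\ba_h$. Hence, for each $h$,
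\[
\bigl|\det(\pi\ba_g\mid g\ne h)\bigr|=\bigl|\det(\be_k-\be_i,\ \ba_g\mid g\ne h)\bigr|=d\,|v_h|.
\]
Thus $V(B)=D_{ik}$. By Lemma~\ref{l:tree} and Remark~\ref{rem:forest}, $B$ has a forest of size $n-1$. We conclude by Proposition~\ref{p:volume} with $m=n$.

(2): Let $\pi'\colon\ZZ^{n+1}\to\ZZ^{n-1}$ replace the coordinates $i,k,l$ by their sum, and let $B'=(\pi'\ba_h\mid h\ne j)$. The kernel of $\pi'$ has basis $\be_k-\be_i$, $\be_l-\be_i$. Hence, for $h\ne j$,
\[
\bigl|\det(\pi'\ba_g\mid g\ne j,h)\bigr|=\bigl|\det(\be_k-\be_i,\ \be_l-\be_i,\ \ba_g\mid g\ne j,h)\bigr|=d\,|v_jz_h-z_jv_h|.
\]
Thus $V(B')=\frac12\|v_j\bz-z_j\bv\|$. Using Remark~\ref{rem:forest} three times, we see that $B'$ has a forest of size $n-3$. We conclude by Proposition~\ref{p:volume} with $m=n-1$.
\end{proof}

We now show that a pair of directions with large volume $D_{ik}$ serves all the facets at once.

\begin{proposition}\label{p:gluing}
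Choose $i\ne k$ such that $D=D_{ik}$ is maximal, and let $\eta_j$ be as in Lemma~\ref{l:two}. Then
\[
\eta_jD\ls d\,\Phi_{n-2}\qquad\text{for every }j.
\]
In particular, if $D>d\,\Phi_{n-2}$, then every $F_j$ has $\be_i$ or $\be_k$ as an unbounded direction, and $d'=D$.
\end{proposition}

\begin{proof}
Fix $j$ with $\eta_j>0$, and let $\be_l$ be an unbounded direction of $F_j$. Then $l\notin\{i,k\}$. The statement is symmetric in $i$ and $k$, so we may assume that $p_{ij}\ls p_{kj}$. With $\bv$ and $\bz$ as in Lemma~\ref{l:projections}, we have $v_j\gs0$, and $z_j=-\eta_j$ by Proposition~\ref{p:facets}(1). Therefore
\[
v_j\bz-z_j\bv=(v_j+\eta_j)\,\bv-v_j\,(\bp_k-\bp_l).
\]
Now $\|\bv\|=2D$, and $\|\bp_k-\bp_l\|\ls2D$ by maximality. The triangle inequality gives $\|v_j\bz-z_j\bv\|\gs2\eta_jD$, and Lemma~\ref{l:projections}(2) gives the desired inequality. The last statement follows from Lemma~\ref{l:two}, because the $\eta_j$ are integers.
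\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $n\gs3$ and $d\gs3$. The inverse degree of a monomial Cremona transformation of $\PP^n$ of degree $d$ satisfies
\[
d'\ls\frac{d(d-1)^{n-1}-2}{d-2}=(d-1)^{n-1}+2\sum_{i=0}^{n-2}(d-1)^i .
\]
\end{theorem}

\begin{proof}
We must show that $d'\ls\Phi_n$. Let $D$ be as in Proposition~\ref{p:gluing} and set $C=d\,\Phi_{n-2}$. If $D>C$, then $d'=D\ls\Phi_n$ by Lemma~\ref{l:projections}(1). If $D\ls n$, then $d'\ls nD\ls n^2\ls\Phi_n$ by Lemma~\ref{l:two}.

In the remaining case $n+1\ls D\ls C$. By Lemma~\ref{l:two} and Proposition~\ref{p:gluing},
\[
d'\ls D+\frac{(n+1)C}{D}=C+n+1-\frac{(D-n-1)(C-D)}{D}\ls C+n+1.
\]
Since $q^2\gs d+1$, we also have
\[
\Phi_n=q^2\Phi_{n-2}+2d\gs C+\Phi_{n-2}+6\gs C+n+1.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:growth}
For $n\gs3$ and $d\gs3$ we have
\[
J(n,d)\ls M(n,d)<\frac{d}{d-1}\,J(n,d).
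\]
In particular, $\lim_{n\to\infty}M(n,d)^{1/n}=d-1$.
\end{corollary}

\begin{proof}
The lower bound comes from Example~\ref{e:Johnson}. The upper bound follows from Theorem~\ref{thm:main} and the identity $\frac dqJ(n,d)=\Phi_n+\frac1q$.
\end{proof}

\section{Counterexample to Johnson's conjecture}\label{s:counter}

We keep the notation of Section~\ref{s:bound}. The statement suggested by Johnson is the following.

\begin{conjecture}[{Johnson, \cite[\S3]{Johnson}}]\label{conj}
Every monomial Cremona transformation of $\PP^n$ of degree $d$ satisfies $d'\ls J(n,d)=1+q+\cdots+q^{n-1}$.
\end{conjecture}

Besides the cases listed in the introduction, the conjecture was verified by exhaustive computation for $n=4$ and $d\ls5$ \cite[\S4]{Johnson}. All of our counterexamples have the shape described in the next lemma.

\begin{lemma}\label{l:family}
Let $n\gs4$, let $0<k,\beta<d$ be integers, and let $\bb=(b_0,\ldots,b_n)\in\NN^{n+1}$ satisfy $\deg(\bb)=d$ and $b_2=0$. Assume that there are integers $r_3,\ldots,r_{n-1}$ such that
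\begin{gather}
\beta b_j=r_j+qr_{j+1}\quad(3\ls j\ls n-2),\qquad \beta b_{n-1}=r_{n-1}+(d-\beta)b_n,\label{eq:digits}\\
k\beta b_1+q(d-k)r_3=\pm1.\label{eq:unit}
\end{gather}
Then
\[
\varphi=\bigl(x_0^d:x_1^{d-k}x_2^k:x_2^qx_3:\cdots:x_{n-2}^qx_{n-1}:x_{n-1}^{d-\beta}x_n^\beta:\bx^{\bb}\bigr)
\]
is a monomial Cremona transformation of degree $d$, and
\[
d'\gs d\,q^{n-4}\bigl(q(d-k)+kb_1\bigr).
\]
\end{lemma}

\begin{proof}
The first two monomials are coprime. Let $\ba_0,\ldots,\ba_n=\bb$ be the exponent vectors, and define $\xi\in\ZZ^{n+1}$ by
\begin{gather*}
\xi_0=0,\qquad \xi_1=-k\beta,\qquad \xi_j=(d-k)\beta(-q)^{j-2}\quad(2\ls j\ls n-1),\\
\xi_n=-(d-k)(d-\beta)(-q)^{n-3}.
\end{gather*}
This vector is orthogonal to $\ba_0,\ldots,\ba_{n-1}$. Deleting the last row and column of $A$ leaves a triangular matrix with determinant $d(d-k)q^{n-3}(d-\beta)=d|\xi_n|\ne0$. Hence the cofactors of the last row of $A$ form the vector $\pm d\xi$, and $\det A=\pm d\,(\bb\cdot\xi)$. By \eqref{eq:digits},
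\begin{align*}
\bb\cdot\xi&=-k\beta b_1+(d-k)\Bigl(\sum_{j=3}^{n-2}(r_j+qr_{j+1})(-q)^{j-2}+r_{n-1}(-q)^{n-3}\Bigr)\\
&=-k\beta b_1-q(d-k)r_3,
\end{align*}
since the sum telescopes. Thus $|\det A|=d$ by \eqref{eq:unit}, and $\varphi$ is birational.

Let $\bv=\bp_{n-1}-\bp_n$, so that $\sum_jv_j\ba_j=\be_{n-1}-\be_n$. Taking the inner product with $\xi$ gives
\[
|v_n|=|\xi_{n-1}-\xi_n|=d(d-k)q^{n-3}.
\]
The coordinates $1$ and $2$ of the same equality read $(d-k)v_1+b_1v_n=0$ and $kv_1+qv_2=0$. Hence $v_2=\frac{kb_1}{q(d-k)}v_n$. By Lemma~\ref{l:two}, and because $\deg(\bv)=0$,
\[
d'\gs\tfrac12\|\bv\|\gs|v_2+v_n|=d\,q^{n-4}\bigl(q(d-k)+kb_1\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:four}
For every $d\equiv65\pmod{126}$ we have
\[
M(4,d)\gs J(4,d)+\frac{d(d-11)}3.
\]
In particular, Conjecture~\ref{conj} fails in $\PP^4$.
\end{theorem}

\begin{proof}
Write $d=63g+2$, where $g$ is odd and positive. We apply Lemma~\ref{l:family} with
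\[
k=3,\qquad\beta=27g,\qquad r_3=-1,\qquad \bb=\Bigl(\frac{7g+1}2,\ 49g,\ 0,\ 6g+1,\ \frac{9g+1}2\Bigr).
\]
We have $\deg(\bb)=d$. Conditions \eqref{eq:digits} and \eqref{eq:unit} are the identities
\[
27g(6g+1)=-1+(18g+1)(9g+1),\qquad 3\cdot27g\cdot49g-(63g+1)(63g-1)=1.
\]
Therefore $d'\gs d\bigl(q(q-2)+147g\bigr)=d(q^2+21g-2)$. Since $J(4,d)=d(q^2+1)$, the difference is at least $d(21g-3)=d(d-11)/3$.
\end{proof}

\begin{example}\label{e:65}
For $g=1$ we obtain the Cremona transformation
\[
(y_0:\cdots:y_4)=\bigl(x_0^{65}:x_1^{62}x_2^3:x_2^{64}x_3:x_3^{38}x_4^{27}:x_0^4x_1^{49}x_3^7x_4^5\bigr).
\]
One checks directly that
\[
\frac{x_3}{x_4}=\frac{y_2^{9555}\,y_4^{257920}}{y_0^{15872}\,y_1^{203840}\,y_3^{47763}}.
\]
Hence $d'\gs267475$, whereas $J(4,65)=266305$.
\end{example}

\section{Inverse degrees in higher dimensions}\label{s:higher}

To use Lemma~\ref{l:family} for arbitrary $n$, we need solutions of \eqref{eq:unit} for which $b_1$ is close to $d$ and all the $r_j$ are small compared with $\beta$. The next lemma provides the required congruences.

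\begin{lemma}\label{l:arith}
Let $h\equiv3\pmod{10}$ be a positive integer, and set $k=2h-1$ and $N=hk-1$. There are arbitrarily large integers $t$ for which
\[
\beta=t^2+h^2(k-1)t-h^3,\qquad d=k+\frac{t+(N-1)\beta}{h^2},\qquad w=\frac{\beta-t+h^2}N
\]
are integers and, with $q=d-1$,
\begin{equation}\label{eq:cong}
hq(d-k)\equiv1\pmod{k\beta},\qquad qt\equiv h\pmod\beta,\qquad dw\equiv h\pmod\beta.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $h,k,N$ are pairwise coprime, and $N-1=hk-2$ is coprime to $h$. By the Chinese remainder theorem, there are arbitrarily large $t$ with
\[
(N-1)t\equiv-1\pmod{h^2},\qquad t\equiv1-h\pmod N,\qquad t\equiv h^2\pmod k.
\]
We fix such a $t$ and consider each modulus in turn.

Modulo $h^2$ we have $\beta\equiv t^2$. Thus $\beta$ is coprime to $h$, and $t+(N-1)\beta\equiv0$, so $d$ is an integer.

Modulo $N$ we have $hk\equiv1$, and then
\[
\beta\equiv(t-h^2)(t+h)\equiv t-h^2\equiv-(h^2+h-1).
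\]
Thus $w$ is an integer. Moreover, $N=(h-1)(2h+1)$. The number $h^2+h-1$ is congruent to $1$ modulo $h-1$. It is also coprime to $2h+1$, because $4(h^2+h-1)=(2h+1)^2-5$ and $5\nmid 2h+1$. Hence $\beta$ is coprime to $N$.

Modulo $k$ we have $\beta\equiv-h^3$, so $\beta$ is coprime to $k$. Since $2h\equiv1$ and $N-1\equiv-2$, we get $h^2d\equiv h^2+2h^3\equiv2h^2$. Hence $d\equiv2$ and $hq(d-k)\equiv2h\equiv1$.

Modulo $\beta$ we have $h^2(d-k)\equiv t$. It follows that
\[
h^2qt\equiv\bigl(t+h^2(k-1)\bigr)t\equiv h^3,
\]
so $qt\equiv h$. Then $h^2q(d-k)\equiv qt\equiv h$, so $hq(d-k)\equiv1$. Lastly,
\[
Ndw\equiv d(h^2-t)=\bigl(h^2(d-k)-t\bigr)+h^2k-qt\equiv h^2k-h=Nh,
\]
so $dw\equiv h$. This proves \eqref{eq:cong}.
\end{proof}

\begin{theorem}\label{thm:higher}
For every $n\gs4$ we have
\[
\limsup_{d\to\infty}\frac{M(n,d)-(d-1)^{n-1}}{(d-1)^{n-2}}=2.
\]
In particular, for every $n\gs4$, Conjecture~\ref{conj} fails in $\PP^n$ for infinitely many $d$.
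\end{theorem}

\begin{proof}
The upper limit is at most $2$ by Theorem~\ref{thm:main}. For the other inequality, fix $n$ and $h$, and let $t\to\infty$ through the values given by Lemma~\ref{l:arith}. Then
\[
\beta\sim t^2,\qquad d\sim\frac{N-1}{h^2}\,t^2,\qquad w\sim\frac{t^2}N.
\]
Since $N-1=2h^2-h-2>h^2$, we have $0<k,\beta<d$ for large $t$. Define integers $r_j$ by
\[
r_3=-h,\qquad r_4=t,\qquad r_{j+2}=h(k-1)r_{j+1}+hr_j .
\]
For each fixed $j\gs4$ we have $r_j=O(t)$, and $r_j>0$ for large $t$. The recursion gives
\[
r_{j+1}+qr_{j+2}=hq\,(r_j+qr_{j+1})+\bigl(1-hq(d-k)\bigr)r_{j+1}.
\]
By \eqref{eq:cong} and induction, $\beta$ divides $r_j+qr_{j+1}$ for every $j\gs3$.

We now construct the vector $\bb$. Set
\[
b_1=\frac{hq(d-k)-1}{k\beta},\qquad b_2=0,\qquad b_n=w-\sum_{j=4}^{n-1}r_j.
\]
Define $b_3,\ldots,b_{n-1}$ by \eqref{eq:digits}, and define $b_0$ by $\deg(\bb)=d$. Condition \eqref{eq:unit} holds by the choice of $b_1$. The numbers $b_1,\ldots,b_{n-2}$ and $b_n$ are integers by \eqref{eq:cong} and the previous paragraph. Adding the equations \eqref{eq:digits}, we obtain
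\begin{equation}\label{eq:sum}
\beta(b_3+\cdots+b_n)=r_3+d\sum_{j=4}^{n-1}r_j+db_n=dw-h.
\end{equation}
The right-hand side is divisible by $\beta$, so $b_{n-1}$ and $b_0$ are integers as well.

Next we check that $\bb$ is nonnegative for large $t$. We have $b_n\sim t^2/N$, so $b_n>h$. Then $b_3,\ldots,b_{n-1}$ are positive by \eqref{eq:digits}. From the definition of $b_1$ and from \eqref{eq:sum},
\[
\frac{b_1}d\longrightarrow\frac{N-1}{hk}=1-\frac2{hk}>0,\qquad \frac{b_0}d\longrightarrow\frac2{hk}-\frac1{hk-1}>0.
\]

Thus Lemma~\ref{l:family} applies for large $t$. Since $k(q-b_1)/q\to2/h$, it gives
\begin{align*}
M(n,d)&\gs(q+1)\,q^{n-4}\bigl(q^2+q-k(q-b_1)\bigr)\\
&=q^{n-1}+\Bigl(2-\frac2h+o(1)\Bigr)q^{n-2}.
\end{align*}
The upper limit is therefore at least $2-2/h$, and $h$ can be taken arbitrarily large. The last statement follows because $\bigl(J(n,d)-q^{n-1}\bigr)/q^{n-2}\to1$ as $d\to\infty$.
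\end{proof}

\begin{remark}
Our counterexamples rely on congruence conditions on $d$, and we do not determine $M(n,d)$ for individual degrees. In particular, we do not know the smallest $d$ for which Conjecture~\ref{conj} fails, nor whether it holds for cubic transformations in all dimensions.
\end{remark}

\end{document}
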